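\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\RR{{\mathbb R}}
\newcommand\cP{{\mathcal P}}
\newcommand\sys{{\rm Sys}}
\newcommand\bad{{\rm Bad}}
\newcommand\area{{\rm Area}}

\begin{document}

\title{A short proof of the Jarn\'ik inequality for translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marchese, Trevi\~no and Weil bounded from both sides the Hausdorff dimension of the set of directions on a translation surface whose Teichm\"uller geodesic has asymptotic systole at least $\epsilon$. We give a short, self-contained proof of their theorem in a stronger form: on every surface the codimension lies between $\epsilon^2/100$ and $C\epsilon^s$, for any $s<2$. The lower bound on the dimension comes from a height function on intervals of slopes, and the upper bound from one inequality on the gaps of a compact set. No non-divergence theorem is assumed, and Veech surfaces need no separate argument.
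\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about the directions on a \emph{translation surface} along which the \emph{Teichm\"uller flow} eventually keeps all saddle connections long. In \S~\ref{SecIntroBounded} we recall the estimate of Marchese, Trevi\~no and Weil for the dimension of this set of directions, and we state a stronger one. In \S~\ref{SecIntroCriteria} we give two abstract criteria for the dimension of a subset of the line. In \S~\ref{SecIntroHeight} we state the geometric result which feeds the first of them.

\medskip

A \emph{translation surface} $X$ is a closed connected surface of genus $g$, glued from plane polygons by translations, with a finite non-empty set $\Sigma$ of \emph{singular points} containing all the cone points. We always assume $\area(X)=1$, and we set
$$
m:=2g-2+\sharp\Sigma .
$$
A \emph{saddle connection} is a straight segment which meets $\Sigma$ exactly at its endpoints. Its \emph{holonomy} is the corresponding vector $(x,y)\in\RR^2$, defined up to sign. The \emph{systole} $\sys(X)$ is the length of the shortest saddle connection. The group ${\rm SL}(2,\RR)$ acts on translation surfaces through its linear action on polygons, and we write
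$$
g_t:=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},
\qquad
u_\alpha:=\begin{pmatrix}1&\alpha\\0&1\end{pmatrix},
\qquad
r_\theta:=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}.
$$

Two distinct saddle connections \emph{cross} if their interiors meet, in which case they are transverse. A \emph{system} is a non-empty family of saddle connections, no two of which cross. We take two classical facts for granted (see \cite{KMS}). First, there are finitely many saddle connections below any given length. Second, a system extends to a triangulation with vertex set $\Sigma$, so by Euler's formula it has at most $3m$ members.

\subsection{Bounded geodesics in moduli space}
\label{SecIntroBounded}

For $\epsilon>0$ consider the set
$$
\bad(X,\epsilon):=
\left\{\theta\in[-\pi/2,\pi/2[\ ;\ \liminf_{t\to+\infty}\sys(g_tr_\theta X)\geq\epsilon\right\}.
$$
Kleinbock and Weiss \cite{KW} proved that the union of these sets has Hausdorff dimension one, and Chaika, Cheung and Masur \cite{CCM} proved that it is absolute winning. On the torus, $1-\dim\bad(X,\epsilon)$ has order $\epsilon^2$, by work of Kurzweil \cite{Kurzweil} and Hensley \cite{Hensley}. For general surfaces, Theorem 1.1 of Marchese, Trevi\~no and Weil \cite{MTW} provides positive constants $\epsilon_0,c_l,c_u$, depending only on $m$, such that
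\begin{equation}
\label{EqMTW}
1-c_l\frac{\epsilon^\beta}{|\log\epsilon|}
\leq\dim\bad(X,\epsilon)\leq
1-c_u\frac{\epsilon^2}{|\log\epsilon|},
\qquad
\beta=\frac{1}{3m-1},
\end{equation}
whenever $0<\epsilon<\min\{\epsilon_0,\sys(X)\}$. It also states that for a Veech surface one can take $\beta=1$, with $\epsilon_0$ depending on the ${\rm SL}(2,\RR)$-orbit. We prove the following.

\begin{theorem}
\label{ThmMain}
For any $s$ with $1<s<2$ there is a constant $C=C(m,s)$ such that, for every translation surface $X$ and every $0<\epsilon<1$,
$$
1-C\epsilon^s\leq\dim\bad(X,\epsilon)\leq1-\frac{\epsilon^2}{100}.
$$
\end{theorem}

This contains both cases of \eqref{EqMTW}. Indeed, for $\epsilon<1/e$ we have $1\leq|\log\epsilon|\leq\epsilon^{-1/2}$. Hence \eqref{EqMTW} holds on \emph{every} surface with $\beta=1$, and so with any smaller $\beta$, if we take $\epsilon_0=1/e$, $c_l=C(m,3/2)$ and $c_u=1/100$. The condition $\epsilon<\sys(X)$ is not needed.

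\subsection{Two criteria on the real line}
\label{SecIntroCriteria}

Fix an integer $q\geq3$. The \emph{children} of a compact interval $I$ of length $|I|>0$ are the $q$ closed intervals of length $|I|/q$ which tile it. We write $J\prec I$ if $J$ is a child of $I$. A \emph{chain} is a sequence $I_0\succ I_1\succ\cdots$, and its \emph{limit} is the point common to all its terms.

\begin{definition}
\label{DefProperties}
We consider the following two properties.
\begin{description}
\item[Drift]
A function $V$ from such intervals to $]0,+\infty[$ has \emph{$(q,b)$-drift}, where $b>0$, if for every $I$
\begin{equation}
\label{EqDrift}
\frac1q\sum_{J\prec I}V(J)\leq\frac{V(I)}{2}+b.
\end{equation}
\item[Gaps]
Let $E$ be a non-empty compact subset of a bounded open interval $U$, and let $0<\kappa\leq1/4$. A \emph{gap} is a component $G$ of $U\setminus E$, and we set $D_G:=|G|/\kappa$. The set $E$ has \emph{$\kappa$-gaps} if there is $\tau_1>0$ such that, for all $0<\tau\leq\tau_1$, every point of $E$ is within distance $\sqrt{\tau D_G}$ of an endpoint of some gap $G$ with $D_G\geq\tau$.
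\end{description}
\end{definition}

\begin{theorem}
\label{ThmAbstract}
The following estimates hold.
\begin{enumerate}
\item
Let $V$ have $(q,b)$-drift and let $R>0$. The set $K(V,R)$ of limits of chains along which $V<R$ has dimension at least $1-2b/R$.
\item
A set with $\kappa$-gaps has dimension at most $1-\kappa/25$.
\end{enumerate}
\end{theorem}

\subsection{The height function of a translation surface}
\label{SecIntroHeight}

To a compact interval $I=[a,a']$ of slopes we attach the norm
$$
\|(x,y)\|_I:=|I|^{-1/2}\max_{\alpha\in I}|x-\alpha y|.
$$
For a straight segment $\gamma$ on $X$, we write $\|\gamma\|_I$ for the norm of its holonomy.

\begin{theorem}
\label{ThmHeight}
For any $s$ with $1<s<2$ there are $q\geq3$ and $b>0$, depending only on $m$ and $s$, with the following property. Every translation surface $X$ admits a function $V$ with $(q,b)$-drift such that $V(I)\geq\|\gamma\|_I^{-s}$ for all intervals $I$ and all saddle connections $\gamma$.
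\end{theorem}

\subsection{Further comments and questions}

\subsubsection{Earlier proofs and the origin of the ideas}

In \cite{MTW} the lower bound is obtained from the non-divergence theorem of Minsky and Weiss \cite{MW}, through a decaying property of resonant sets, and a second non-divergence estimate is proved for Veech surfaces. Here Theorem~\ref{ThmHeight} replaces all of this, and it is proved from scratch.

Functions with drift on strata are not new. They are due to Eskin and Masur \cite{EM}, following Eskin, Margulis and Mozes \cite{EMM}, and were developed by Athreya \cite{Athreya} and Dozier \cite{Dozier}. In \cite{AAEKMU} they give upper bounds on the dimension of divergent directions. Our $V$ is a variant of the Eskin--Masur function, and Lemma~\ref{LemCut} is a form of the enlargement of complexes of Kerckhoff, Masur and Smillie \cite{KMS}. Bounding the number of near-extremal terms in a height function is also a known device, see Benoist and Quint \cite{BQ}. The construction below is short because we follow a single complementary region of large area instead of a complex. The near-extremal terms are then counted by showing that their sides do not cross. The measure in \S~\ref{SecLower}, which turns drift into a \emph{lower} bound on dimension, is a Doob transform.

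For the upper bound we start, as in \cite{MTW}, from the fact that the systole is bounded. Estimating dimension by sums over gaps goes back to Besicovitch and Taylor \cite{BT}. Koivusalo and Ward \cite{KoWa} recently derived bounds without a logarithmic loss from abstract Dirichlet theorems, using the mean porosity theorem of Koskela and Rohde \cite{KR}. Their result can also be used to get an upper bound of the order found in Theorem~\ref{ThmMain}. The argument in \S~\ref{SecUpper} is direct and does not rely on that theory.

\subsubsection{The exponent two}

It is asked in \cite{MTW} whether the exponent in the lower bound can be raised to $2$, at least for Veech surfaces. In the related setting of cusps of Fuchsian lattices, a first order asymptotic was obtained by Marchese \cite{Marchese}. Theorem~\ref{ThmMain} gives every exponent below $2$ on every surface, but our constant diverges as $s\to2$ and we do not reach the endpoint. The results of \cite{MTW} on unbounded geodesics and on billiards are not considered here.

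\subsection{Contents of this paper}

Theorem~\ref{ThmAbstract} is proved in \S~\ref{SecAbstract} and Theorem~\ref{ThmHeight} in \S~\ref{SecHeight}. These two sections are independent. They are combined in \S~\ref{SecMain} to prove Theorem~\ref{ThmMain}.

\section{Hausdorff dimension on the line: proof of Theorem \ref{ThmAbstract}}
\label{SecAbstract}

\subsection{Proof of the lower bound}
\label{SecLower}

Set $\eta:=b/R$. We may assume $\eta<1/2$, since otherwise there is nothing to prove. By \eqref{EqDrift}, any interval $I$ has a child $J$ with $V(J)-2b\leq(V(I)-2b)/2$. Since $2b<R$, iterating gives an interval $I_0$ with $V(I_0)<R$.

Put $h:=\max\{R-V,0\}$. If $h(I)>0$, then \eqref{EqDrift} gives
\begin{equation}
\label{EqSubsolution}
\frac1q\sum_{J\prec I}h(J)\geq(1-\eta)R-\frac{V(I)}{2}\geq(1-\eta)h(I).
\end{equation}
Choose a random chain starting at $I_0$, passing from $I$ to a child $J$ with probability proportional to $h(J)$. The function $h$ stays positive along the chain, so the law $\mu$ of its limit is carried by a compact subset of $K(V,R)$. By \eqref{EqSubsolution}, the step from $I$ to $J$ has probability at most
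$$
\frac{1}{q(1-\eta)}\cdot\frac{h(J)}{h(I)}.
$$
These bounds telescope. Thus a given interval of generation $n$ is visited with probability at most
$$
\frac{R}{h(I_0)}\big(q(1-\eta)\big)^{-n}=\frac{R}{h(I_0)}\,q^{-nd},
\qquad\text{where}\quad
d:=1+\frac{\log(1-\eta)}{\log q}\geq1-2\eta .
$$
An interval $U$ with $q^{-n-1}|I_0|<|U|\leq q^{-n}|I_0|$ meets at most three intervals of generation $n$. Hence $\mu(U)\leq{\rm const}\cdot|U|^d$ for all short intervals $U$. By the mass distribution principle \cite[\S~4.1]{Falconer}, a set carrying such a probability measure has dimension at least $d$. \qed

\subsection{Proof of the upper bound}
\label{SecUpper}

Let $E$ have $\kappa$-gaps, and let $M(\tau)$ be the Lebesgue measure of its closed $\tau$-neighborhood. This neighborhood contains every gap with $D_G\leq\tau$, because such a gap is shorter than $\tau$ and has an endpoint in $E$. For $\tau\leq\tau_1$, it is covered by the intervals of radius $2\sqrt{\tau D_G}$ centered at the endpoints of the gaps with $D_G\geq\tau$. Therefore
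\begin{equation}
\label{EqGaps}
\kappa\sum_{D_G\leq\tau}D_G\ \leq\ M(\tau)\ \leq\ 8\sum_{D_G\geq\tau}\sqrt{\tau D_G}.
\end{equation}
Set $\eta:=\kappa/25\leq1/100$, fix $0<\tau_0<\tau_1$, and consider the quantities
$$
A:=\int_{\tau_0}^{\tau_1}\frac{M(\tau)}{\tau^{1+\eta}}\,d\tau,
\qquad
Z:=\sum_{D_G\geq\tau_0}D_G^{1-\eta},
\qquad
Z_1:=\tau_1^{-\eta}\sum_GD_G .
$$
They are finite because the gaps have finite total length. Integrating the two sides of \eqref{EqGaps} term by term, we get
\begin{align*}
A&\geq\frac{\kappa}{\eta}\sum_{\tau_0\leq D_G\leq\tau_1}D_G\big(D_G^{-\eta}-\tau_1^{-\eta}\big)\geq25(Z-Z_1),
\\
A&\leq8\sum_{D_G\geq\tau_0}\sqrt{D_G}\int_0^{D_G}\tau^{-1/2-\eta}\,d\tau=\frac{8Z}{1/2-\eta}\leq17Z.
\end{align*}
It follows that $Z\leq4Z_1$ and $A\leq68Z_1$. This bound does not depend on $\tau_0$, so $M(\tau)\tau^{-1-\eta}$ is integrable at $0$. In particular $M(\tau)\leq\tau^\eta$ for arbitrarily small values of $\tau$. For these values, $E$ meets at most $M(\tau)/\tau\leq\tau^{\eta-1}$ intervals of a grid of mesh $\tau$. Hence $\dim E\leq1-\eta$. \qed

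\section{The height function of a translation surface: proof of Theorem \ref{ThmHeight}}
\label{SecHeight}

Fix $1<s<2$, put $\zeta(s):=\sum_{j\geq1}j^{-s}$, and choose an integer $q\geq3$ so large that
\begin{equation}
\label{EqChoiceQ}
36\,m^2\,\zeta(s)\,q^{s/2-1}\leq\frac12 .
\end{equation}

\subsection{Drift for a single vector}

\begin{lemma}
\label{LemVector}
For any non-zero $v\in\RR^2$ and any $J\prec I$ we have
\begin{equation}
\label{EqDistortion}
\frac{\|v\|_I}{2\sqrt q}\leq\|v\|_J\leq\sqrt q\,\|v\|_I .
\end{equation}
Moreover
\begin{equation}
\label{EqVector}
\frac1q\sum_{J\prec I}\|v\|_J^{-s}\leq4\zeta(s)\,q^{s/2-1}\,\|v\|_I^{-s}.
\end{equation}
\end{lemma}

\begin{proof}
The right inequality in \eqref{EqDistortion} is clear. Write $v=(x,y)$ and $f(\alpha):=x-\alpha y$. Number the children $J_1,\dots,J_q$ so that $M_j:=\max_{J_j}|f|$ is non-decreasing in $j$. Then $|f|\leq M_j$ on the convex hull of $J_1\cup\dots\cup J_j$, whose length is at least $j|I|/q$. Since $f$ is affine, on the whole of $I$ we have $|f|\leq M_j+2M_j(q-j)/j\leq2qM_j/j$. This means that
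$$
\|v\|_{J_j}\geq\frac{j}{2\sqrt q}\,\|v\|_I ,
$$
and both remaining claims follow.
\end{proof}

\subsection{Cutting a region}

Let $Y$ be a connected component of the complement of a system in $X\setminus\Sigma$. Its boundary consists of singular points and of one or more members of the system, which we call the \emph{sides} of $Y$.

In the next lemma an interval $I=[a,a']$ is fixed, and lengths are measured with $\|\cdot\|_I$. This is the supremum norm in the coordinates $|I|^{-1/2}(x-a'y,x-ay)$, which preserve area. So a triangle whose edges have length at most $r$ has area at most $r^2$.

\begin{lemma}
\label{LemCut}
Assume that the sides of $Y$ have length at most $r$ and that $\area(Y)>r^2$. If a saddle connection of length at most $r$ crosses a side of $Y$, then some saddle connection of length at most $3r$ has its interior in $Y$.
\end{lemma}

\begin{proof}
Call \emph{chord} a straight segment $[p,z]$ with interior in $Y$, such that $p\in\partial Y$ and $z$ is an interior point of a side $\sigma$. The crossing saddle connection contains a chord, whose length is at most $r$.

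Given a chord $[p,z]$, keep $p$ fixed and slide $z$ along $\sigma$ in both directions, for as long as the segment remains a chord. This is an open condition on $z$. The chords sweep out an immersed triangle $\Delta$ with apex $p$, base contained in $\sigma$ and interior in $Y$. Its diameter is at most $\|[p,z]\|_I+r$.

Each of the two legs of $\Delta$ meets $\Sigma$ after leaving $p$. Suppose that one does not. Then it ends at an interior point of $\sigma$. No side meets its interior, since a transverse side would enter $\Delta$, while a parallel side would contain the whole leg and so cross $\sigma$. Thus the leg is a chord and the sliding could have continued, a contradiction.

If a leg has a singular point in its interior, join it to a singular point of the other leg, different from the apex. This gives a saddle connection through the interior of $\Delta$, and we are done. Otherwise both legs end at singular points, so the base of $\Delta$ is $\sigma$. As above, each leg either lies in a side or has its interior in $Y$. There are two cases.
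\begin{enumerate}
\item
\emph{The point $p$ is singular.} Then the legs are saddle connections. If both were sides, the image of the interior of $\Delta$ would be open and closed in $Y$, hence equal to $Y$, and we would have $\area(Y)\leq r^2$. So one leg has its interior in $Y$, and we are done.
\item
\emph{The point $p$ is interior to a side.} At most one leg lies in that side. The other leg, run backwards, is a chord of length at most $2r$ starting at a singular point. We repeat the argument with this chord, and now case (2) cannot occur.
\end{enumerate}
The saddle connection obtained lies in a triangle of diameter at most $3r$.
\end{proof}

\subsection{Definition of the height function}

A \emph{region of level $k$} is a component $Y$ of the complement of a system with $k$ members, such that
$$
\area(Y)\geq2^{-k}.
$$
The level is part of the datum, and $1\leq k\leq3m$. If a saddle connection $\gamma$ has its interior in $Y$, we can add it to the system. It cuts $Y$ into at most two components. One with the largest area is a region of level $k+1$, whose sides are among $\gamma$ and the sides of $Y$. In the same way, any saddle connection is the only side of some region of level $1$.

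For a region $Y$ of level $k$, define its \emph{weight} by
$$
w_I(Y):=(7q)^{-k}\max\big\{\|\sigma\|_I\ ;\ \sigma\text{ is a side of }Y\big\},
$$
and set
$$
w(I):=\min_Yw_I(Y),
\qquad
V(I):=w(I)^{-s}.
$$
The minimum runs over the regions of all levels. It is attained and positive, because finitely many saddle connections lie below any given length. The regions of level $1$ show that $V(I)\geq\|\gamma\|_I^{-s}$ for every saddle connection $\gamma$. The inequalities \eqref{EqDistortion} pass to the weights and to $w$.

Say that a region $Y$ is \emph{light} for $I$ if $w_I(Y)\leq2q\,w(I)$. If $J\prec I$ and $Y$ realizes the minimum $w(J)$, then $Y$ is light for $I$, because
$$
w_I(Y)\leq2\sqrt q\,w(J)\leq2q\,w(I).
$$

\begin{lemma}
\label{LemLight}
Assume $w(I)\leq w_0:=(14q)^{-3m-1}$. Then, for each $k$, at most $3m$ saddle connections occur as sides of regions of level $k$ which are light for $I$.
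\end{lemma}

\begin{proof}
All these sides have norm at most $r:=2q(7q)^kw(I)$. We have $r\leq2^{-3m-1}$, so $r^2<2^{-k}$. Suppose that one of them crosses a side of a light region $Y$ of level $k$. Cutting $Y$ along the saddle connection given by Lemma~\ref{LemCut}, we get a region of level $k+1$ with weight at most
$$
(7q)^{-k-1}\cdot3r=\frac67\,w(I).
$$
This contradicts the definition of $w(I)$. So no two of these sides cross, and there are at most $3m$ of them.
\end{proof}

\subsection{End of the proof}

We check \eqref{EqDrift} with $b:=(2\sqrt q/w_0)^s$. If $w(I)>w_0$, then \eqref{EqDistortion} gives $V(J)\leq b$ for every child $J$, and we are done.

Assume $w(I)\leq w_0$. Let $\cP$ be the set of pairs $(\sigma,k)$ such that $\sigma$ is a longest side, for $\|\cdot\|_I$, of a light region of level $k$. Lemma~\ref{LemLight} gives $\sharp\cP\leq9m^2$, and each pair satisfies $(7q)^{-k}\|\sigma\|_I\geq w(I)$. For a child $J$, the minimum $w(J)$ is realized by a region which is light for $I$. Hence $w(J)\geq(7q)^{-k}\|\sigma\|_J$ for some pair in $\cP$, and so
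$$
V(J)\leq\sum_{(\sigma,k)\in\cP}(7q)^{ks}\|\sigma\|_J^{-s}.
$$
Averaging over $J$, and using \eqref{EqVector} and \eqref{EqChoiceQ}, we obtain
$$
\frac1q\sum_{J\prec I}V(J)\leq9m^2\cdot4\zeta(s)\,q^{s/2-1}\,V(I)\leq\frac{V(I)}{2}.
$$
Theorem~\ref{ThmHeight} follows. \qed

\section{Bounded geodesics in moduli space: proof of Theorem \ref{ThmMain}}
\label{SecMain}

\subsection{From angles to slopes}

We begin with a standard change of variable. For $|\theta|<\pi/2$ and $\alpha=\tan\theta$ we have
$$
g_tr_\theta=\begin{pmatrix}1&0\\ \alpha e^{-2t}&1\end{pmatrix}g_{t+\log\cos\theta}\,u_{-\alpha},
$$
and the first factor tends to the identity as $t\to+\infty$. So $\sys(g_tr_\theta X)$ and $\sys(g_tu_{-\alpha}X)$ have the same lower limit. Put $\tau=e^{-2t}$. On the surface $g_tu_{-\alpha}X$, a saddle connection $\gamma$ of $X$ with holonomy $(x,y)$ has length $\ell_\gamma(\alpha,\tau)$, where
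$$
\ell_\gamma(\alpha,\tau)^2=\frac{(x-\alpha y)^2}{\tau}+\tau y^2.
$$
Since $\tan$ is locally bi-Lipschitz, $\bad(X,\epsilon)$ has the same dimension as
$$
B:=\Big\{\alpha\in\RR\ ;\ \liminf_{\tau\to0}\,\min_\gamma\ell_\gamma(\alpha,\tau)\geq\epsilon\Big\}.
$$

\subsection{Proof of the lower bound}

Take $q$, $b$ and $V$ from Theorem~\ref{ThmHeight}, and set $R:=(2\sqrt q\,\epsilon)^{-s}$. Let $\alpha\in K(V,R)$. For every small $\tau$, the chain defining $\alpha$ has a term $I$ with $|I|/q\leq\tau\leq|I|$. For any saddle connection $\gamma$ we then have
$$
2\sqrt q\,\epsilon<V(I)^{-1/s}\leq\|\gamma\|_I
\leq\frac{|x-\alpha y|+|I|\,|y|}{|I|^{1/2}}
\leq(1+\sqrt q)\,\ell_\gamma(\alpha,\tau),
$$
so $\ell_\gamma(\alpha,\tau)>\epsilon$. Thus $K(V,R)\subset B$. Part (1) of Theorem~\ref{ThmAbstract} gives $\dim B\geq1-C\epsilon^s$ with $C:=2b(2\sqrt q)^s$. \qed

\subsection{Proof of the upper bound}

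Recall why a surface of area one has a saddle connection of length at most $\sqrt2$. Grow a disc around a singular point. As long as it is an embedded cone of radius $\rho$, its area is at least $\pi\rho^2$. So at some radius $\rho\leq\pi^{-1/2}$ it reaches another singular point or becomes tangent to itself. Either event gives a saddle connection of length at most $2\rho<\sqrt2$.

The set $B$ is contained in the union, over the integers $N\geq1$, of the compact sets
$$
E_N:=\Big\{\alpha\in[-N,N]\ ;\ \ell_\gamma(\alpha,\tau)^2\geq\epsilon^2/2\text{ for all $\gamma$ and all }0<\tau\leq1/N\Big\}.
$$
By part (2) of Theorem~\ref{ThmAbstract}, the bound $\dim B\leq1-\epsilon^2/100$ follows from the next lemma.

\begin{lemma}
If $E_N$ is not empty, then it has $\kappa$-gaps in $U:=\,]-N-2,N+2[$, with $\kappa:=\epsilon^2/4$.
\end{lemma}

\begin{proof}
Let $\alpha\in E_N$ and $\tau\leq\tau_1:=\epsilon^2/(8N)$. Choose $\gamma$ with $\ell_\gamma(\alpha,\tau)^2\leq2$, so that
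\begin{equation}
\label{EqDirichlet}
(x-\alpha y)^2\leq2\tau
\qquad\text{and}\qquad
y^2\leq2/\tau .
\end{equation}
We have $\epsilon^2/2\leq\ell_\gamma(\alpha,1/N)^2\leq\epsilon^2/4+y^2/N$. Hence $y\neq0$ and $\rho:=\kappa/y^2\leq1/N$. If $|\alpha'-x/y|<\rho$, then
$$
\ell_\gamma(\alpha',\rho)^2<2\rho y^2=\epsilon^2/2,
$$
so $\alpha'\notin E_N$. Moreover $|\alpha-x/y|^2\leq2\tau/y^2\leq1$. The open interval of radius $\rho$ centered at $x/y$ therefore lies in $U\setminus E_N$, and so in a gap $G$. This gap satisfies $D_G\geq2\rho/\kappa=2/y^2$, and \eqref{EqDirichlet} gives
$$
D_G\geq\tau
\qquad\text{and}\qquad
|\alpha-x/y|\leq\sqrt{\tau D_G}.
$$
Since $\alpha\notin G$, an endpoint of $G$ lies between $\alpha$ and $x/y$. This proves the lemma, and with it Theorem~\ref{ThmMain}.
\end{proof}

\end{document}
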